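\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,left=3.4cm,right=3.4cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assmp}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GG}{\mathrm G}
\newcommand{\KK}{\mathrm K}
\newcommand{\LL}{\mathrm L}
\newcommand{\Aff}{\mathbf{Aff}^G_M}
\newcommand{\inj}{\hookrightarrow}
\DeclareMathOperator{\Spec}{Spec}
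\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[The virtual equivariant Riemann-Roch formula]
{A Direct Proof of the Virtual Equivariant Grothendieck-Riemann-Roch Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over any field, of the theorem of Ravi and Sreedhar that compares the virtual structure sheaf and the virtual fundamental class of an equivariant perfect relative obstruction theory. It consists of one specialization and four applications of a lemma on affine bundles. It does not use the non-equivariant virtual Riemann-Roch theorem, auxiliary obstruction theories, or virtual pullbacks.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

A perfect obstruction theory provides a moduli space with two objects from which enumerative invariants are computed. One is the virtual fundamental class of Li-Tian \cite{LT} and Behrend-Fantechi \cite{BF}, which lies in the Chow group. The other is the virtual structure sheaf \cite{BF,Lee}, which lies in the Grothendieck group of coherent sheaves. Following Kontsevich \cite{Ko}, one expects the Riemann-Roch map to send the second to the first, multiplied by the Todd class of the virtual tangent bundle. Ciocan-Fontanine and Kapranov \cite{CFK} proved this for dg-manifolds, and Fantechi and G\"ottsche \cite{FG} for schemes that embed in a smooth scheme.

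Now let a linear algebraic group $G$ with Lie algebra $\fg$ act, and let $\tau^G$ be the equivariant Riemann-Roch map of Edidin-Graham \cite{EG00}. The subject of this note is the main theorem of Ravi and Sreedhar \cite[Theorem 1.1]{RS}.

\begin{thm}[see Theorem \ref{thm:main}]\label{thm:intro}
Let $f\colon X\to Y$ be a morphism of $G$-schemes over a field, with $Y$ smooth of pure dimension. Assume that $X$ is an invariant closed subscheme of a smooth $G$-scheme $M$, and that $M$ is quasi-projective, or $G$ is special, or $G$ is connected. Let $E^\bullet\to\LL_{X/Y}$ be an equivariant perfect relative obstruction theory having a global resolution, and put $T^\vir=[E^{\bullet\vee}]+f^*T_Y-\fg$. Then
\[
\tau^G_X(\sO_X^\vir)=\Td^G(T^\vir)\cap[X]^\vir\qquad\text{in }\CH^G_*(X)_\Q .
\]
\end{thm}

In \cite{RS} the scheme $Y$ is also taken to be $G$-equivariantly connected, which we shall not need. The virtual equivariant Grothendieck-Riemann-Roch and Hirzebruch-Riemann-Roch formulas are formal consequences (Corollary \ref{cor:grr}).

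The proof in \cite{RS} is a reduction to the theorem of Fantechi-G\"ottsche on the mixed spaces $X\times^GU$. Two new obstruction theories are built on each mixed space, one relative and one absolute \cite[Lemma 3.1, Construction 3.3]{RS}. Their virtual classes are then matched with the given ones, in $K$-theory and in Chow groups \cite[Proposition 3.4, Lemma 3.5]{RS}. This calls on the functoriality theorems for virtual pullbacks of Manolache \cite{Ma} and Qu \cite{Qu}, and on an argument of Kim-Kresch-Pantev \cite{KKP}.

We show that this entire reduction can be dropped, together with the theorem to which it reduces. Write $E^{\bullet\vee}=[E_0\to E_1]$, and let $C\subset E_1$ be the cone that defines the virtual classes. There is a diagram of $G$-schemes
\[
C_{X/M}\xleftarrow{\ T_Y\ }C_{X/M\times Y}\xleftarrow{\ E_0\ }P\xrightarrow{\ T_M\ }C\ \subset\ E_1\xrightarrow{\ E_1\ }X
\]
in which each arrow is a torsor under the vector bundle written above it. Specialization from $M$ gives $\tau^G(\sO_{C_{X/M}})=\Td^G(T_M-\fg)\cap[C_{X/M}]$. An identity of this shape can be moved up or down a torsor, at the cost of adding or subtracting the bundle. Moving it from left to right gives the theorem, because
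\[
(T_M-\fg)+T_Y+E_0-T_M-E_1=T^\vir .
\]
Beyond the definitions of the objects in the statement, the only substantial input is the classical Riemann-Roch theorem for singular schemes \cite[Theorem 18.3]{Fu}.

The closest earlier argument is the proof of \cite[Proposition 3.1]{FG}, written for the trivial group, an absolute obstruction theory and an algebraically closed field of characteristic zero. Both of our lemmas are equivariant forms of steps in that proof. The specialization step is adapted there from \cite{CFK}, and the compatibility of Riemann-Roch with specialization goes back to Verdier \cite{Ve}. Comparing cones through affine bundles is a device of Behrend-Fantechi \cite[Proposition 5.3]{BF} and Siebert \cite{Si}; our $P$ plays the role of Siebert's $C_{X/M}\oplus E_0$. We claim no novelty for these ideas. Our contribution is to arrange them so that they prove the equivariant relative theorem outright. Defining $P$ as a fibre product makes it equivariant and avoids auxiliary presentations of the cotangent complex. A single lemma then accounts for the base $Y$, the change of cone and the intersection with the zero section.

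Among other related results, Savvas \cite{Sa} extends Theorem \ref{thm:intro} over $\mathbb C$ to almost perfect obstruction theories, again reducing the equivariant case to the non-equivariant one. Thomas \cite{Th20} treats torus actions. Khan \cite{Kh} proves a formula of this kind for quasi-smooth derived stacks by means of motivic homotopy theory.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects the definitions and the standard facts that we use. Section \ref{sec:main} contains the two lemmas, the proof of the theorem and its corollary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
Schemes are separated and of finite type over a field $k$, and $G$ is a smooth affine $k$-group. Morphisms of $G$-schemes, and bundles and torsors on them, are equivariant. The Grothendieck groups of equivariant coherent sheaves and of equivariant vector bundles on $Z$ are $\GG_0(G,Z)$ and $\KK_0(G,Z)$. A vector bundle, its class and its pullbacks are denoted by one symbol. This applies in particular to the adjoint representation $\fg$.

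\begin{assmp}\label{assmp}
$M$ is a smooth $G$-scheme, and at least one of the following holds: $M$ is quasi-projective, $G$ is special, $G$ is connected.
\end{assmp}

We fix such an $M$, and write $\Aff$ for the category of $G$-schemes that are affine over $M$. Every scheme in the proof of the theorem to which $\tau^G$ is applied belongs to $\Aff$.

\subsection{Equivariant Chow groups}
Let $V$ be a representation of $G$, and let $U\subset V$ be an invariant open subset on which the action is free. For a $G$-scheme $Z$ put $Z_U=Z\times^GU$. By definition \cite{EG98},
\[
\CH^G_i(Z)=\CH_{i+\dim V-\dim G}(Z_U)
\]
when $V\setminus U$ has large enough codimension. We set $\CH^G_*(Z)_\Q=\prod_{i\le\dim Z}\CH_i^G(Z)\otimes\Q$. Pullbacks, pushforwards, characteristic classes and the fundamental class $[Z]$ are defined on the $Z_U$. An identity between them can therefore be checked on the $Z_U$, one degree at a time.

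Under Assumptions \ref{assmp} there are pairs $(V,U)$ with $V\setminus U$ of arbitrarily large codimension for which $M_U$ is a scheme \cite[Lemma 9, Proposition 23]{EG98}. (In the quasi-projective case the required linearization exists by \cite[Corollary 2.14]{Br}.) We use only such pairs. Then $M_U$ is smooth and separated, and for $Z\in\Aff$ the space $Z_U$ is affine over $M_U$ by descent, hence is a scheme.

\begin{prop}\label{prop:chow}
Let $Z\in\Aff$.
\begin{enumerate}
\item If $h\colon Z'\to Z$ is a torsor under a vector bundle $F$ of rank $r$, then $h^*$ is injective on $\CH^G_*(Z)_\Q$, and $h^*[Z]=[Z']$.
\item Let $i\colon Z_0\inj Z$ be the zero scheme of an invariant function that is a non-zero-divisor. Then $i^*$ kills every class whose restriction to $Z\setminus Z_0$ is zero. If $Z$ has pure dimension, then $i^*[Z]=[Z_0]$.
\end{enumerate}
\end{prop}

\begin{proof}
Passing to $Z_U$, we may assume that $G$ is trivial. The claims about fundamental classes are \cite[Lemma 1.7.1, Proposition 2.6(d)]{Fu}.

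(1) We have $Z'=\PP(F')\setminus\PP(F)$ for an extension $0\to F\to F'\to\sO_Z\to0$. Let $q\colon\PP(F')\to Z$ be the projection and $\zeta=c_1(\sO(1))$. If $h^*z=0$, then $q^*z$ is pushed forward from the hyperplane $\PP(F)$ \cite[Proposition 1.8]{Fu}. The projective bundle theorem \cite[Theorem 3.3(b)]{Fu} for $\PP(F)$ gives $q^*z=\sum_{j=1}^r\zeta^j\cap q^*w_j$ for some classes $w_j$. The same theorem for $\PP(F')$ forces $z=0$.

(2) Such a class has the form $i_*w$, and $i^*i_*w=c_1(\sO_{Z_0})\cap w=0$ \cite[Propositions 1.8 and 2.6(c)]{Fu}.
\end{proof}

\subsection{Equivariant Riemann-Roch theorem}
Let $\tau$ be the Riemann-Roch map of Baum-Fulton-MacPherson. A class $\alpha\in\GG_0(G,Z)$ pulls back to $Z\times U$ and descends to a class $\alpha_U$ on $Z_U$. Edidin and Graham \cite[\S3.2]{EG00} define $\tau^G_Z(\alpha)$ to be the class represented on $Z_U$ by
\begin{equation}\label{eq:tau}
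\Td(V)^{-1}\cap\tau_{Z_U}(\alpha_U).
\end{equation}

\begin{prop}\label{prop:rr}
The map $\tau^G$ has the following properties.
\begin{enumerate}
\item It commutes with proper pushforward, and $\tau^G(\epsilon\otimes\alpha)=\ch^G(\epsilon)\cap\tau^G(\alpha)$ for $\epsilon\in\KK_0(G,Z)$ and $\alpha\in\GG_0(G,Z)$.
\item If $h\colon Z'\to Z$ is a local complete intersection morphism in $\Aff$ with relative tangent class $T_h$, then $\tau^G_{Z'}(h^*\alpha)=\Td^G(T_h)\cap h^*\tau^G_Z(\alpha)$.
\item If $Z\in\Aff$ is smooth, then $\tau^G_Z(\sO_Z)=\Td^G(T_Z-\fg)\cap[Z]$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is \cite[Theorem 3.1(b),(c)]{EG00}. For the trivial group, the formulas in (2) and (3) hold for all schemes that admit closed immersions into smooth schemes \cite[Theorem 18.3]{Fu}. The $Z_U$ are such schemes. Indeed, the $\sO_{M_U}$-algebra of $Z_U$ is generated by a coherent subsheaf. That subsheaf is a quotient of a locally free sheaf, since $M_U$ is smooth and separated \cite[B.8]{Fu}. So $Z_U$ is closed in a vector bundle over $M_U$.

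Now (2) follows from \eqref{eq:tau}. So does (3), because $T_{Z_U}=T_Z+V-\fg$.
\end{proof}

We need (2) only for smooth morphisms and for divisors as in Proposition \ref{prop:chow}(2). For the latter the normal bundle is equivariantly trivial, so $\Td^G(T_h)=1$.

\subsection{Perfect obstruction theories and virtual classes}\label{sec:virtual}
Let $X\subset M$ be an invariant closed subscheme, and let $f\colon X\to Y$ be a morphism to a smooth $G$-scheme of pure dimension. The inclusion and $f$ together embed $X$ as a closed subscheme of $M\times Y$. Denote the two normal cones by
\[
N=C_{X/M},\qquad N'=C_{X/M\times Y}.
\]
The smooth projection $M\times Y\to M$ induces an exact sequence of cones
\begin{equation}\label{eq:cones}
0\to T_Y\to N'\to N\to 0
\end{equation}
over $X$, so that $N'\to N$ is a $T_Y$-torsor (\cite[Example 4.2.6]{Fu}, \cite[\S3]{BF}). The sequence is canonical, hence equivariant.

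Let $\fC$ be the intrinsic normal cone of $[X/G]\to[Y/G]$ (\cite[\S7]{BF}, \cite[\S2]{Ma}). This morphism is a closed immersion into $[(M\times Y)/G]$ followed by a smooth morphism with relative tangent bundle $T_M$. By its construction, $\fC$ is therefore the stack quotient of $[N'/G]$ by $T_M$. In other words,
\begin{equation}\label{eq:atlasN}
[N'/G]\to\fC\quad\text{is a $T_M$-torsor.}
\end{equation}

An equivariant perfect relative obstruction theory is a morphism $E^\bullet\to\LL_{X/Y}$ in the equivariant derived category that is bijective on $h^0$ and surjective on $h^{-1}$, with $E^\bullet$ perfect of amplitude in $[-1,0]$. A global resolution represents $E^{\bullet\vee}$ by a complex $[E_0\to E_1]$ of equivariant vector bundles. The obstruction theory embeds $\fC$ as a closed substack of the stack quotient $\fE$ of $[E_1/G]$ by $E_0$ \cite{BF,Ma}. Let $c\colon C\inj E_1$ be the preimage of $\fC$. Then
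\begin{equation}\label{eq:atlasC}
[C/G]\to\fC\quad\text{is an $E_0$-torsor.}
\end{equation}

The classes $\sO_X^\vir\in\GG_0(G,X)$ and $[X]^\vir\in\CH^G_*(X)_\Q$ are defined by requiring their pullbacks to $\fE$ to be $[\sO_\fC]$ and $[\fC]$ \cite[Definitions 2.14, 2.15]{RS}. Pulling back further along the smooth morphism $[E_1/G]\to\fE$, and writing $\pi\colon E_1\to X$ for the projection, we get
\begin{equation}\label{eq:vir}
\pi^*\sO_X^\vir=c_*[\sO_C],\qquad \pi^*[X]^\vir=c_*[C].
\end{equation}
Finally, as in \cite[Example 2.9]{RS}, the virtual tangent bundle is
\[
T^\vir=E_0-E_1+T_Y-\fg\in\KK_0(G,X).
\]

\section{Virtual classes and the equivariant Riemann-Roch map}\label{sec:main}

Let $Z\in\Aff$ and $\xi\in\KK_0(G,Z)$. We say that a pair $(\alpha,z)\in\GG_0(G,Z)\times\CH^G_*(Z)_\Q$ \emph{has type $\xi$} if
\[
\tau^G_Z(\alpha)=\Td^G(\xi)\cap z,
\]
and that \emph{$Z$ has type $\xi$} if the pair $([\sO_Z],[Z])$ does. We must show that $(\sO_X^\vir,[X]^\vir)$ has type $T^\vir$.

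\subsection{Torsors and the normal cone}

\begin{lem}\label{lem:torsor}
Let $Z\in\Aff$, and let $h\colon Z'\to Z$ be a torsor under a vector bundle $F$ of constant rank. Then $(\alpha,z)$ has type $\xi$ if and only if $(h^*\alpha,h^*z)$ has type $\xi+F$. In particular, $Z$ has type $\xi$ if and only if $Z'$ has type $\xi+F$.
\end{lem}

\begin{proof}
The morphism $h$ is affine and smooth, with $T_h=F$. By Proposition \ref{prop:rr}(2),
\[
\tau^G_{Z'}(h^*\alpha)-\Td^G(\xi+F)\cap h^*z=\Td^G(F)\cap h^*\bigl(\tau^G_Z(\alpha)-\Td^G(\xi)\cap z\bigr).
\]
Here $\Td^G(F)$ is invertible, and $h^*$ is injective by Proposition \ref{prop:chow}(1). For the last claim, note that $h^*[\sO_Z]=[\sO_{Z'}]$ and $h^*[Z]=[Z']$.
\end{proof}

\begin{lem}\label{lem:cone}
If $M$ has pure dimension, then $N=C_{X/M}$ has type $T_M-\fg$.
\end{lem}

\begin{proof}
Let $I$ be the ideal of $X$ in $M$. Consider the deformation to the normal cone
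\[
D=\Spec_M\sO_M[t,It^{-1}]\in\Aff,
\]
where $\sO_M[t,It^{-1}]\subset\sO_M[t,t^{-1}]$ and $G$ fixes $t$. The function $t$ is a non-zero-divisor, and its zero scheme is $i\colon N\inj D$. The complement is $M\times\Gm$. It is dense, so $D$ has pure dimension. Put
\[
\delta=\tau^G_D(\sO_D)-\Td^G(T_M-\fg)\cap[D].
\]
The tangent bundle of $\Gm$ is equivariantly trivial, so $\delta$ vanishes on $M\times\Gm$ by Proposition \ref{prop:rr}(2),(3). Propositions \ref{prop:chow}(2) and \ref{prop:rr}(2) now give
\[
0=i^*\delta=\tau^G_N(\sO_N)-\Td^G(T_M-\fg)\cap[N].\qedhere
\]
\end{proof}

\subsection{Virtual equivariant Riemann-Roch formula}

\begin{thm}\label{thm:main}
Let $M$ satisfy Assumptions \ref{assmp}, let $X\subset M$ be an invariant closed subscheme, and let $f\colon X\to Y$ be a morphism to a smooth $G$-scheme of pure dimension. For every equivariant perfect relative obstruction theory $E^\bullet\to\LL_{X/Y}$ having a global resolution,
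\[
\tau^G_X(\sO_X^\vir)=\Td^G(T^\vir)\cap[X]^\vir\qquad\text{in }\CH^G_*(X)_\Q .
\]
\end{thm}

\begin{proof}
Splitting $M$ and $X$ into invariant open and closed pieces, we may assume that $M$ has pure dimension and that $E_0$ and $E_1$ have constant rank.

\emph{Step 1: the torsors.} By \eqref{eq:atlasN} and \eqref{eq:atlasC}, the fibre product $[N'/G]\times_\fC[C/G]$ is an $E_0$-torsor over $[N'/G]$ and a $T_M$-torsor over $[C/G]$. Let $P$ be its base change along $X\to[X/G]$. Together with \eqref{eq:cones}, this gives equivariant torsors
\[
N\xleftarrow{\ T_Y\ }N'\xleftarrow{\ E_0\ }P\xrightarrow{\ T_M\ }C
\]
under the indicated bundles. All four terms are affine over $X$, so they are schemes and lie in $\Aff$.

\emph{Step 2: from $N$ to $C$.} Lemma \ref{lem:cone}, followed by Lemma \ref{lem:torsor} for each of the three arrows, shows in turn that
\begin{align*}
N\ &\text{has type}\ \ T_M-\fg,\\
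N'\ &\text{has type}\ \ T_M+T_Y-\fg,\\
P\ &\text{has type}\ \ T_M+T_Y+E_0-\fg,\\
C\ &\text{has type}\ \ T_Y+E_0-\fg=T^\vir+E_1 .
\end{align*}

\emph{Step 3: from $C$ to $X$.} The class $T^\vir+E_1$ is pulled back from $X$. By Proposition \ref{prop:rr}(1) and the projection formula, the pair $(c_*[\sO_C],c_*[C])$ on $E_1$ also has type $T^\vir+E_1$. By \eqref{eq:vir}, this pair is $(\pi^*\sO_X^\vir,\pi^*[X]^\vir)$. Lemma \ref{lem:torsor}, applied to the trivial $E_1$-torsor $\pi$, shows that $(\sO_X^\vir,[X]^\vir)$ has type $T^\vir$.
\end{proof}

If $S$ is a smooth $G$-quasi-projective scheme, then $\KK_0(G,S)=\GG_0(G,S)$ \cite[Theorem 5.7]{Th87}. Thus $\ch^G$ is defined on classes of equivariant coherent sheaves on $S$.

\begin{cor}\label{cor:grr}
In Theorem \ref{thm:main} take $Y=\Spec k$, and let $\epsilon\in\KK_0(G,X)$.
\begin{enumerate}
\item If $p\colon X\to S$ is a proper morphism to a smooth $G$-quasi-projective scheme, then
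\[
\ch^G\bigl(p_*(\epsilon\otimes\sO_X^\vir)\bigr)\Td^G(T_S)\cap[S]
=p_*\bigl(\ch^G(\epsilon)\Td^G(E_0-E_1)\cap[X]^\vir\bigr).
\]
\item If the structure morphism $p\colon X\to\Spec k$ is proper, then
\[
\ch^G\bigl(p_*(\epsilon\otimes\sO_X^\vir)\bigr)=\int_{[X]^\vir}\ch^G(\epsilon)\Td^G(E_0-E_1).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Let $\beta=p_*(\epsilon\otimes\sO_X^\vir)$. Proposition \ref{prop:rr}(1) and Theorem \ref{thm:main} give
\[
\tau^G_S(\beta)=p_*\bigl(\ch^G(\epsilon)\Td^G(E_0-E_1-\fg)\cap[X]^\vir\bigr).
\]
Proposition \ref{prop:rr}(1),(3), with $S$ in the role of $M$, gives $\tau^G_S(\beta)=\ch^G(\beta)\Td^G(T_S-\fg)\cap[S]$. Multiplying both expressions by $\Td^G(\fg)$ proves (1). Part (2) is the case $S=\Spec k$.
\end{proof}

\begin{remk}
This is \cite[Corollary 1.2]{RS}, with the virtual tangent bundle there read as $E_0-E_1$. The term $-\fg$ must be kept on both sides or on neither, as the case $X=S=\Spec k$ shows.
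\end{remk}

\end{document}
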